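\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\mainmatter
\title{Supports of Size $(\log n)^{2/5}$ are required for Well-Supported
Nash Equilibria below 0.576}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Supports of Well-Supported Nash Equilibria}
\institute{}
\maketitle

\begin{abstract}
A pair of mixed strategies is an $\eps$-well-supported Nash equilibrium if
neither player ever uses a pure strategy that is more than $\eps$ worse than a
best response. Anbalagan, Norin, Savani and Vetta~\cite{ANSV13} showed that, for
$\eps<\frac23$, such equilibria may need supports of cardinality
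$\Omega(\sqrt[3]{\log n})$. We show that the cube root is not the right answer
for bimatrix games with payoffs in $[0,1]$. Adding one intermediate payoff value
for one player raises the bound to $\Omega((\log n)^{2/5})$ for all
$\eps\le 0.576$. With further payoff values the exponent tends to $\frac12$ as
$\eps$ decreases to $\frac12$. In particular, $\frac12$-well-supported equilibria
may need supports of cardinality $(\log n)^{1/2-o(1)}$. Our games are explicit,
and the proof rests on a weighted inequality for bipartite digraphs in which some
directed $4$-cycles are forbidden and others are allowed. We also prove that, for
every $\eps>\frac12$, the exponent $\frac12$ cannot be exceeded by games with the
covering property shared by both constructions.
\end{abstract}

\section{Introduction}

There are two standard relaxations of Nash equilibrium in a bimatrix game with
payoffs in $[0,1]$. An \emph{$\eps$-Nash equilibrium} asks that each player's
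mixed strategy earn within $\eps$ of a best response. An
\emph{$\eps$-well-supported Nash equilibrium} ($\eps$-WSNE) asks the same of each
pure strategy that is actually played. For either notion, a basic question is how
many pure strategies are needed. The answer determines how far one can get by
enumerating supports.

For $\eps$-Nash equilibria of $n\times n$ games and constant $\eps$, the answer is
known. Supports of cardinality $O(\log n)$ suffice~\cite{Alt94,LMM03}, and
$\Omega(\log n)$ may be necessary when $\eps<\frac12$~\cite{FNS07}. Once
$\eps\ge\frac12$, two strategies per player are enough~\cite{DMP09}.

For $\eps$-WSNE, supports of cardinality $O(\log n)$ again suffice~\cite{KS10},
and the lower bound for $\eps<\frac12$ carries over. The two notions part ways at
$\frac12$. Anbalagan, Norin, Savani and Vetta~\cite{ANSV13} constructed win-lose
games (games with payoffs in $\{0,1\}$) in which every $\eps$-WSNE with
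$\eps<\frac23$ has a support of cardinality $\Omega(\sqrt[3]{\log n})$. Later,
Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW15} used a theorem of
Haight~\cite{Hai73} to rule out constant supports for every $\eps<1$. To our
knowledge, the cube root has remained the best lower bound at every
$\eps\in[\frac12,\frac23)$, even when arbitrary payoffs in $[0,1]$ are permitted.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, gives a sequence of lower bounds
$\Omega((\log n)^{J/(2J+1)})$, where $J$ is the number of distinct positive
payoffs of the row player. The case $J=1$ is the theorem of~\cite{ANSV13}. The
case $J=2$ gives the exponent $\frac25$ for $\eps\le0.576$, and the case $J=3$
gives $\frac37$ for $\eps\le\frac8{15}$. Every $J$ is available on some interval
to the right of $\frac12$. Hence $\frac12$-WSNE may require supports of
cardinality $(\log n)^{1/2-o(1)}$.

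In the games of~\cite{ANSV13}, and in ours, any $k$ rows are beaten by a single
column, where $k$ is the support size being excluded. Theorem~\ref{thm:upper}
shows that, for each fixed $\eps>\frac12$, such a game can exclude only
$k=O(\sqrt{\log n})$. So, within this class, the optimal exponent tends to exactly
$\frac12$ as $\eps$ decreases to $\frac12$.

We do not determine the optimal exponent for any fixed $\eps\ge\frac12$. The games
that beat the cube root are not win-lose, and we state no improvement for
$0.576<\eps<\frac23$.

The starting point is the plan of~\cite{ANSV13}: make every small set of
strategies easy to beat, and forbid directed $4$-cycles in the digraph of the
game. The new idea is to forbid only some of the $4$-cycles. A row will be paid
less for beating many columns than for beating a few. If a row uses little of its
capacity, it is a poor response, and we can tolerate $4$-cycles through it. If it
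uses much of its capacity, then it reaches other rows along many parallel paths.
Few rows can be reached in this way, so the resulting cycles are cheap to exclude.

\section{An Improved Lower Bound on the Support Size}\label{sec:lower}

A \emph{bimatrix game} has payoffs $A(r,c)\in[0,1]$ for the row player and
$B(r,c)\in[0,1]$ for the column player. The \emph{regret} of a row $r$ against a
distribution $q$ on the columns is
\[
\max_{r^*}\sum_c q(c)A(r^*,c)-\sum_c q(c)A(r,c),
\]
and the regret of a column is defined symmetrically. A pair $(p,q)$ is an
$\eps$-WSNE if every pure strategy in either support has regret at most $\eps$.
A column $c$ \emph{covers} a row $r$ if $B(r,c)=1$. We call the game
\emph{$k$-covered} if every set of at most $k$ rows is covered by a single column.
This is one half of the property given that name in~\cite{ANSV13}.

\begin{theorem}\label{thm:main}
Fix $J$ and $\eps\ge0$ satisfying one of the following:
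\begin{enumerate}
\item $J=1$ and $\eps<\frac23$;
\item $J=2$ and $\eps\le0.576$;
\item $J=3$ and $\eps\le\frac8{15}$;
\item $J\ge1$ and $\eps\le\frac12+2^{-J-3}$.
\end{enumerate}
For all large $n$ there are an integer $k=\Omega\big((\log n)^{J/(2J+1)}\big)$ and
a $k$-covered $n\times n$ game in which every $\eps$-WSNE has a support of
cardinality greater than $k$. The column player's payoffs lie in $\{0,1\}$. The
row player's payoffs take the values $0$, $1$ and at most $J-1$ others.
\end{theorem}

Increasing $\eps$ only adds equilibria. So we assume that $\eps\ge\frac12$ in case
(a), and that $\eps$ equals its upper bound in the other cases. Put
$\delta=1-\eps$. We first choose the payoff values.

\begin{lemma}\label{lem:weights}
In each case there are numbers $1=w_1>w_2>\dots>w_J>\eps$ with
\begin{equation}\label{eq:weights}
w_{j+1}<4\delta(w_j-\eps)\quad(1\le j<J),
\qquad\qquad \eps^2w_J<4\delta(w_J-\eps).
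\end{equation}
\end{lemma}
\begin{proof}
In case (a), the only condition is $\eps^2<4\delta^2$, that is, $\eps<\frac23$.
In case (b), take $w_2=0.718$. The conditions read $0.718<0.7191\ldots$ and
$0.2382\ldots<0.2408\ldots$. In case (c), take $w_2=0.871$ and $w_3=0.63$. The
conditions read $0.871<0.8711\ldots$, $0.63<0.6303\ldots$ and
$0.1792<0.1804\ldots$.

In case (d), let $\gamma=2^{-J-3}$ and $w_j=1-4\gamma(2^{j-1}-1)$. Then
\[
4\delta(w_j-\eps)=2w_j-1-4\gamma w_j+4\gamma^2>2w_j-1-4\gamma=w_{j+1}.
\]
Also $w_J>\frac34$ and $\eps\le\frac9{16}$, so
$\eps^2w_J\le\frac{81}{256}<\frac{84}{256}\le4\delta(w_J-\eps)$. \qed
\end{proof}

Set $w_{J+1}=0$. Let $\phi_j=w_{j+1}/4$ for $j<J$, and let $\phi_J=\eps^2w_J/4$.
By (\ref{eq:weights}), there is an integer $N\ge2$ such that $\eta=1/N$ satisfies
\begin{equation}\label{eq:slack}
\delta(w_j-\eps)-\phi_j>2J\eta\qquad(1\le j\le J).
\end{equation}

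\medskip
\noindent{\tt The Construction.}\\
Let $b$ be a positive multiple of $N$. Put $k=b^J$ and $h=Jkb/\eta^2$, and take a
set $U$ of $2kh/\eta$ \emph{names}. A \emph{label} is a set of at most $k$ names.

A row $r$ is a tuple $(u(r);\cL_1(r),\dots,\cL_J(r))$, where $u(r)$ is a name and
$\cL_j(r)$ is a set of at most $b^j$ labels. A name is \emph{popular} for $r$ if,
for some $j$, it belongs to at least $\eta^2b^{j-1}$ of the labels in $\cL_j(r)$.
Let $Z(r)$ be the set of names that are popular for $r$. Counting incidences gives
\begin{equation}\label{eq:popular}
|Z(r)|\le\sum_{j=1}^J\frac{k\,b^j}{\eta^2b^{j-1}}=h .
\end{equation}
A column $c$ is a pair $(S(c),F(c))$, where $S(c)$ is a label and $F(c)$ is a set
of at most $kh$ names. Every such tuple is a row, and every such pair is a column.
The payoffs are
\begin{align*}
B(r,c)&=\begin{cases}
1&\text{if } u(r)\in S(c)\text{ and }Z(r)\subseteq F(c),\\
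0&\text{otherwise;}\end{cases}\\
A(r,c)&=\begin{cases}
\max\{w_j: S(c)\in\cL_j(r)\}&\text{if } u(r)\notin S(c)\cup F(c),\\
0&\text{otherwise,}\end{cases}
\end{align*}
where the maximum of the empty set is $0$.

Beating several opponents by choosing a name that none of them lists is a familiar
device in bounded labelling schemes; see, for example,~\cite{AADDPT15}. The saving
here comes from (\ref{eq:popular}). The labels of a row can contain about $k^2$
names, but a column covering that row has to record only $O(kb)$ of them.

Think of the game as a bipartite digraph, with an arc $r\to c$ if $A(r,c)>0$ and
an arc $c\to r$ if $B(r,c)=1$.

\begin{lemma}\label{lem:basic}
The game is $k$-covered and its digraph has no digons. If $u(r')\in Z(r)$, then
there is no path $r'\to c\to r$.
\end{lemma}
\begin{proof}
The rows $r_1,\dots,r_k$ are covered by the column with
$S(c)=\{u(r_1),\dots,u(r_k)\}$ and $F(c)=\bigcup_iZ(r_i)$, which exists by
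(\ref{eq:popular}). An arc $c\to r$ needs $u(r)\in S(c)$, whereas $r\to c$ needs
$u(r)\notin S(c)$. Finally, if $c\to r$ and $u(r')\in Z(r)$, then $u(r')\in F(c)$,
so $A(r',c)=0$. \qed
\end{proof}

Next we examine the row player's responses. Fix a distribution $q$ on at most $k$
columns. The \emph{mass} of a label $S$ is the total probability of the columns
with $S(c)=S$. Its \emph{level} is the least $j<J$ for which its mass is at least
$1/(\eta b^j)$, and is $J$ if there is no such $j$. Two facts follow at once:
\begin{itemize}
\item for $j<J$, at most $\eta b^j$ labels have level $j$;
\item a label of level $j$ has mass at most $b^{1-j}/\eta$.
\end{itemize}
Write $\ell(c)$ for the level of $S(c)$. Put $t(c)=w_{\ell(c)}$ and
$t'(c)=w_{\ell(c)+1}$. The next lemma says that a good row remains good when its
payoffs are capped at $t$.

\begin{lemma}\label{lem:response}
If $r$ has regret at most $\eps$ against $q$, then
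\[
\sum_cq(c)\min\{A(r,c),t(c)\}\ \ge\ \sum_cq(c)t(c)-\eps-J\eta .
\]
\end{lemma}
\begin{proof}
We define a competing row $r^*$. For $j<J$, let $\cL_j(r^*)$ consist of all labels
of level $j$, together with the $(1-\eta)b^j$ members of $\cL_j(r)$ of largest
mass (or all its members, if it has fewer). This set has at most $b^j$ elements.
The discarded labels are the lightest members of $\cL_j(r)$ and form at most an
$\eta$ fraction of it, so their total mass is at most $\eta$. Let $\cL_J(r^*)$
consist of all labels of positive mass; there are at most $k=b^J$ of them.

Each column has $|S(c)\cup F(c)|\le2kh=\eta|U|$. By averaging, we can choose the
name $u(r^*)$ so that the columns with $u(r^*)\in S(c)\cup F(c)$ have total
probability at most $\eta$.

Thus $A(r^*,c)\ge\max\{A(r,c),t(c)\}$ outside a set of columns of probability at
most $J\eta$. Since $r$ has regret at most $\eps$,
\[
\sum_cq(c)A(r,c)\ge\sum_cq(c)\max\{A(r,c),t(c)\}-J\eta-\eps .
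\]
Now substitute $\max\{A,t\}=A+t-\min\{A,t\}$. \qed
\end{proof}

Call an arc $r\to c$ \emph{tight} if $A(r,c)>t'(c)$.

\begin{lemma}\label{lem:tight}
Suppose that the columns $c$ for which $r\to c$ is tight and $c\to r'$ have total
probability greater than $J\eta$. Then there is no path $r'\to c'\to r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, it is enough to show that $u(r')\in Z(r)$. Suppose not.
Each column in the statement has $u(r')\in S(c)$, and $S(c)\in\cL_j(r)$ for some
$j\le\ell(c)$. Fix $j$. Fewer than $\eta^2b^{j-1}$ labels of $\cL_j(r)$ contain
$u(r')$, and those of level at least $j$ have mass at most $b^{1-j}/\eta$ each.
So each $j$ accounts for probability at most $\eta$, a contradiction. \qed
\end{proof}

The digraph does contain $4$-cycles. We therefore need an extremal result that
bounds the payoffs when only the cycles described in Lemma~\ref{lem:tight} are
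missing. The special case $t=1$, $t'=0$, $\zeta=0$ of the next theorem gives the
threshold $\frac13$ of~\cite{ANSV13} for digon-free bipartite digraphs with no
$4$-cycle. The first step of its proof is a weighted form of a double count used
by Seymour and Spirkl~\cite{SS20} for the unbalanced version of that problem.

\begin{theorem}\label{thm:extremal}
Let $0<\eps<1$, $\delta=1-\eps$ and $\zeta\ge0$. Let $p$ and $q$ be distributions
on finite sets $R_0$ and $C_0$. For each $c\in C_0$, let $0\le t'(c)<t(c)$, where
either $t'(c)=0$ or $t'(c)\ge\eps\,t(c)$. Put $\phi(c)=\eps^2t(c)/4$ in the first
case and $\phi(c)=t'(c)/4$ in the second. Let $x(r,c)\in[0,t(c)]$ and
$y(r,c)\in\{0,1\}$ for $r\in R_0$ and $c\in C_0$, and define
\[
P(r,r')=\sum_{c\,:\,x(r,c)>t'(c)}q(c)\,x(r,c)\,y(r',c).
\]
Assume that
\begin{enumerate}
\item $x(r,c)\,y(r,c)=0$ for all $r$ and $c$;
\item $\sum_rp(r)y(r,c)\ge\delta$ for all $c$;
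\item $\sum_cq(c)x(r,c)=a$ for all $r$, with $a$ independent of $r$;
\item if $P(r,r')>\zeta$, then $x(r',c)\,y(r,c)=0$ for all $c$.
\end{enumerate}
Then $\delta a\le\zeta+\sum_cq(c)\phi(c)$.
\end{theorem}
\begin{proof}
Write $v_+=\max\{v,0\}$, and define
\[
Q(r,r')=\sum_cq(c)\,\big(x(r',c)-x(r,c)\big)_+\,\big(1-y(r,c)\big).
\]
We claim that $P(r,r')\le\zeta+Q(r,r')$ for all $r,r'$. This is clear if
$P(r,r')\le\zeta$. Otherwise, using (d), (c) and (a) in turn,
\begin{align*}
Q(r,r')&=\sum_cq(c)\big(x(r',c)-x(r,c)\big)_+
=\sum_cq(c)\big(x(r,c)-x(r',c)\big)_+\\
&\ge\sum_cq(c)\,x(r,c)\,y(r',c)\ \ge\ P(r,r').
\end{align*}

We average the claim over independent $r,r'$ drawn from $p$, one column at a time.
Fix $c$ and drop it from the notation. Let $\beta=\sum_rp(r)y(r)\ge\delta$, and
let $z(\tau)$ be the probability that $x(r)>\tau$. For $\tau\ge0$, condition (a)
shows that the probability of $x(r)\le\tau$ and $y(r)=0$ is $1-\beta-z(\tau)$.
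Hence the coefficient of $q(c)$ in $\E Q$ is
\[
\int_0^tz(1-\beta-z)\,d\tau\ \le\ \int_0^tz(\eps-z)\,d\tau .
\]
The coefficient of $q(c)$ in $\E P$ is
\[
\beta\Big(t'z(t')+\int_{t'}^tz\,d\tau\Big)\ \ge\
\delta\Big(t'z(t')+\int_{t'}^tz\,d\tau\Big).
\]
By (c), $a$ is the $q$-average of $\int_0^tz\,d\tau$. Adding $\delta a$ to both
sides of $0\le\zeta+\E Q-\E P$, we obtain $\delta a\le\zeta+\sum_cq(c)G(c)$, where
\[
G=\int_0^{t'}z(1-z)\,d\tau+\int_{t'}^tz(\eps-z)\,d\tau-\delta\,t'z(t').
\]
If $t'=0$, then $G\le\eps^2t/4$. If $t'\ge\eps t$, then, as $z$ is non-increasing,
\[
G\le\frac{t'}4+\big(\eps(t-t')-\delta t'\big)z(t')
=\frac{t'}4+(\eps t-t')z(t')\le\frac{t'}4 .
\]
In both cases $G\le\phi$. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Suppose that the game above has an $\eps$-WSNE $(p,q)$ whose supports $R_0$ and
$C_0$ both have cardinality at most $k$. Define $t$ and $t'$ from $q$ as before,
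and put
\[
a=\sum_cq(c)t(c)-\eps-J\eta .
\]
By (\ref{eq:slack}), $a>0$. By Lemma~\ref{lem:response}, for each $r\in R_0$ there
is a $\lambda_r\in(0,1]$ such that $x(r,c)=\lambda_r\min\{A(r,c),t(c)\}$ satisfies
$\sum_cq(c)x(r,c)=a$.

We apply Theorem~\ref{thm:extremal} with $y=B$ and $\zeta=J\eta$. Whenever
$t'(c)\ne0$, we have $t'(c)\ge w_J>\eps\ge\eps\,t(c)$, so $\phi(c)$ is defined and
equals $\phi_{\ell(c)}$. Condition (a) holds because there are no digons. Some
column covers all of $R_0$ and earns $1$ against $p$. So every column in $C_0$
earns at least $\delta$, which is (b). Condition (c) holds by the choice of $x$.
Finally, $x(r,c)\le1$, and $x(r,c)>t'(c)$ implies that $r\to c$ is tight. So (d)
follows from Lemma~\ref{lem:tight}. We conclude that
\[
\sum_cq(c)\Big(\delta\big(w_{\ell(c)}-\eps\big)-\phi_{\ell(c)}\Big)
\le(1+\delta)J\eta\le2J\eta ,
\]
which contradicts (\ref{eq:slack}).

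It remains to count strategies. Since $J$ and $\eta$ are constants,
$|U|=O(k^2b)=O(b^{2J+1})$. There are at most $4^{|U|}$ columns. A row consists of
a name and at most $2k$ labels, so there are $2^{O(k^2\log|U|)}=2^{O(k^2\log b)}$
rows. Both numbers are at most $2^{Mb^{2J+1}}$ for a constant $M$.

Given a large $n$, take the largest multiple $b$ of $N$ with
$2^{Mb^{2J+1}}\le n$, and duplicate strategies until the game is $n\times n$. It
is still $k$-covered. Merging duplicates turns an $\eps$-WSNE of the new game into
one of the old game without enlarging its supports. As
$k=b^J=\Omega((\log n)^{J/(2J+1)})$, the theorem follows. \qed

\section{An Upper Bound for Covered Games}

Covering is what gives the column player a best response worth $1$, both
in~\cite{ANSV13} and above. We now show that it also limits the exponent to
$\frac12$, whatever the row player's payoffs are.

\begin{theorem}\label{thm:upper}
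For every $\gamma>0$ there is a constant $K$ with the following property. If a
game with $m\ge2$ rows is $k$-covered for some $k\ge K\sqrt{\log m}$, then it has
a $(\frac12+\gamma)$-WSNE that uses at most two rows and at most $k$ columns.
\end{theorem}

Write $r\Rightarrow r'$ if $r$ has regret at most $\gamma$ against some
distribution on at most $k/2$ columns, all of which cover $r'$. We will find two
rows that are related in both directions.

The proof uses standard facts about relative entropy $\KL$ and mutual information
$I$~\cite{CT06}: the chain rule, convexity, Pinsker's inequality, and
superadditivity with respect to a product distribution. As in Raz's work on
parallel repetition~\cite{Raz98}, the point is that a short message says little
about a typical one of many independent samples. Logarithms are natural.

\begin{lemma}\label{lem:reach}
Under the hypotheses of Theorem~\ref{thm:upper}, with $K$ large enough, for every
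distribution $\mu$ on the rows there is a row $r$ with
$\mu\{r':r\Rightarrow r'\}>\frac12$.
\end{lemma}
\begin{proof}
Put $T=\lceil13/\gamma\rceil$, $s=\lfloor k/2\rfloor$ and $d=(\log m)/s$. By
taking $K$ large we may assume that $k\ge2T$. An \emph{$l$-certificate} is a tuple
$(c;x_1,\dots,x_l)$ in which the column $c$ covers each of the rows $x_1,\dots,x_l$.
For a distribution $\nu$ on $l$-certificates, let $D(\nu)$ be the relative entropy
of the law of $(x_1,\dots,x_l)$ with respect to $\mu^l$. Let
\[
V(\nu)=\E\max_r\frac1s\sum_{j=1}^sA(r,c_j),
\]
where $c_1,\dots,c_s$ are the columns of $s$ independent samples from $\nu$.

Set $D_0=0$ and $D_{i+1}=T(D_i+d)$. For $0\le i\le T$, let $\cN_i$ be the set of
distributions $\nu$ on $(k-i)$-certificates with $D(\nu)\le D_i$. Because the game
is $k$-covered, $\cN_i$ contains a distribution with $D(\nu)=0$. Let
$V_i\in[0,1]$ be the supremum of $V$ over $\cN_i$. Some $i<T$ has
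$V_{i+1}\le V_i+1/T$. Fix this $i$, put $l=k-i\ge k/2$, and choose $\nu\in\cN_i$
with $V(\nu)\ge V_i-1/T$.

Draw $\omega_1,\dots,\omega_s$ independently from $\nu$. Let $r$ be the first row
that is a best response to the empirical distribution of their columns. Let
$\omega=(c;x_1,\dots,x_l)$ be one of the $s$ samples, chosen uniformly. Then
$\omega$ has law $\nu$, $\E A(r,c)=V(\nu)$, and
\[
I(r;\omega)\le\frac1s\sum_{j=1}^sI(r;\omega_j)
\le\frac1sI(r;\omega_1,\dots,\omega_s)\le d .
\]
Consequently,
\begin{equation}\label{eq:kl}
\E_r\,\KL\big(\mathrm{law}(x_1,\dots,x_l\mid r)\,\big\|\,\mu^l\big)
=D(\nu)+I(r;x_1,\dots,x_l)\le D_i+d .
\end{equation}
By superadditivity, some position $e$ satisfies
$\E_r\KL(\mathrm{law}(x_e\mid r)\,\|\,\mu)\le(D_i+d)/l$. Put $r'=x_e$. We have
$(D_i+d)/l=O_\gamma((\log m)/k^2)$. So, for large $K$, Pinsker's inequality shows
that the law of $(r,r')$ is within total variation distance $\frac14$ of
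$\mathrm{law}(r)\times\mu$. It now suffices to prove that $r\Rightarrow r'$ with
probability greater than $\frac34$.

Let $\nu_{r,r'}$ be the conditional law, given $(r,r')$, of the certificate
obtained from $\omega$ by deleting position $e$. Every column in its support
covers $r'$. By (\ref{eq:kl}) and the chain rule, $\E D(\nu_{r,r'})\le D_i+d$. By
Markov's inequality, $\nu_{r,r'}\in\cN_{i+1}$ with probability at least $1-1/T$.
Hence
\[
\E V(\nu_{r,r'})\le V_{i+1}+\frac1T\le V(\nu)+\frac3T .
\]
Define $g(r,r')=V(\nu_{r,r'})-\E[A(r,c)\mid r,r']$. This is the expected regret of
$r$ against the empirical distribution of $s$ columns drawn independently from
$\nu_{r,r'}$. So $g\ge0$, and $g\le\gamma$ implies $r\Rightarrow r'$. Finally,
$\E g\le3/T$, so $g>\gamma$ has probability at most $3/(T\gamma)<\frac14$. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:upper}.}
The zero-sum game with payoff
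$\mathbf 1[r\Rightarrow r']-\mathbf 1[r'\Rightarrow r]$ is skew-symmetric and has
value $0$. So there is a distribution $\mu$ with
$\mu\{r':r\Rightarrow r'\}\le\mu\{r':r'\Rightarrow r\}$ for every $r$. For the row
$r$ given by Lemma~\ref{lem:reach}, both sets have measure greater than $\frac12$.
Thus there is a row $r'$, possibly equal to $r$, with $r\Rightarrow r'$ and
$r'\Rightarrow r$.

Let $q_1$ and $q_2$ be the distributions witnessing these two relations. Put
$q=\frac12(q_1+q_2)$, and let $p$ be uniform on $\{r,r'\}$. Each column in the
support of $q$ covers $r$ or $r'$, so it earns at least $\frac12$ against $p$.
Each of $r,r'$ has regret at most $\gamma$ against one of $q_1,q_2$, and at most
$1$ against the other. Regret is convex in $q$, so both rows have regret at most
$\frac12+\frac\gamma2$ against $q$. \qed

\medskip
We remark that the games of Section~\ref{sec:lower} have $2^{O(k^2\log k)}$ rows
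before duplication. For $\eps>\frac12$, Theorem~\ref{thm:upper} shows that
$2^{\Omega(k^2)}$ rows are necessary. Any substantial further saving in a
$k$-covered construction must therefore come from the columns.

\section{Conclusion}

The main open problem is to find the optimal exponent for fixed
$\eps\in[\frac12,\frac23)$. In general bimatrix games it is at least $\frac25$ for
$\eps\le0.576$. For covered games it approaches $\frac12$ as $\eps$ decreases to
$\frac12$. We do not know whether the covering hypothesis can be removed from
Theorem~\ref{thm:upper}, nor whether the cube root can be beaten all the way up to
$\frac23$.

For win-lose games the cube root of~\cite{ANSV13} may still be optimal. In such a
game every directed $4$-cycle is a $\frac12$-WSNE, so none can be tolerated and
our method gives no saving. The underlying question is purely graph-theoretic.
Suppose that a bipartite digraph has no digon and no directed $4$-cycle, and that
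any $k$ vertices on the same side have a common in-neighbour. Must it have
$2^{k^{3-o(1)}}$ vertices?

\end{document}
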